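\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Lg}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\title{Gradient preimages with upper Minkowski dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For every $d\ge2$ we construct an everywhere differentiable Lipschitz function $f$ on $\R^d$ for which $\{|\nabla f|<1\}$ is a non-empty set of upper Minkowski dimension one. We also find the exact limits on the size of such counterexamples to Weil's gradient problem. Their covering numbers can be $O(\Lambda(\delta)/\delta)$ if and only if $\Lambda$ outgrows every power of $\log(1/\delta)$. They never have $\sigma$-finite length, but they can be null for any prescribed Hausdorff gauge $h$ with $\liminf_{r\to0}h(r)/r=0$.
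\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
The derivative of a differentiable function on the real line need not be continuous, but it keeps some traces of continuity. By a theorem of Denjoy \cite{Den}, found again by Clarkson \cite{Cla}, the preimage of an open set under a derivative is either empty or of positive Lebesgue measure.

Weil \cite{Wei} asked whether this remains true for functions of several variables. Let $f$ be differentiable at every point of an open set $\Omega\subseteq\R^d$. By a \emph{gradient set} of $f$ we mean a non-empty set of the form
\[
\{x\in O:\nabla f(x)\in G\},
\]
where $O\subseteq\Omega$ and $G\subseteq\R^d$ are open. Buczolich \cite{Buc05} answered Weil's question by constructing a gradient set of measure zero in the plane. Mal\'y and Zelen\'y \cite{MZ} based the construction on an infinite game. Deville and Matheron \cite{DeM} used such games to obtain differentiable functions which solve $|\nabla f|=1$ almost everywhere and yet have critical points.

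This leaves the problem of how small a gradient set can be. Every gradient set has positive one-dimensional Hausdorff measure \cite{Buc93}. It is not $\sigma$-porous, it is porous at none of its points, and its projections to lines have positive measure \cite{HMZW}. In the other direction, Zelen\'y \cite{Zel} answered a question of Buczolich by finding, in every $\R^d$ with $d\ge2$, a gradient set of Hausdorff dimension one. A related result for the Zygmund class is in \cite{DLN}.

A set of Hausdorff dimension one may still be dense in a ball, so Zelen\'y's theorem gives no information about coverings by sets of equal size. We know of no earlier non-trivial upper bound for the least Minkowski or packing dimension of a gradient set. We shall measure size as follows.

\begin{definition}
For a bounded set $A\subseteq\R^d$, let $N_\delta(A)$ be the least number of closed balls of radius $\delta$ that cover $A$. The upper and lower Minkowski dimensions of $A$ are the upper and lower limits of $\log N_\delta(A)/\log(1/\delta)$ as $\delta\to0$.

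A function $\Lambda:(0,1)\to(0,\infty)$ is \emph{superpolylogarithmic} if
\[
\lim_{\delta\to0}\frac{\Lambda(\delta)}{(\log(1/\delta))^M}=\infty\qquad\text{for every }M.
\]
A \emph{gauge} is a continuous increasing function $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$. We write $\Hm^h$ for the associated Hausdorff measure, and $\Hm^1$ when $h(r)=r$.
\end{definition}

We settle the size problem, for all $d\ge2$, both for covering numbers and for Hausdorff measures. Theorem~\ref{thm:main} provides a bounded gradient set $E$ with
\[
N_\delta(E)\le\Lambda(\delta)/\delta\quad\text{for small }\delta,\qquad \Hm^h(E)=0,
\]
for any superpolylogarithmic $\Lambda$ and any gauge with $\liminf_{r\to0}h(r)/r=0$. In particular $E$ can have Minkowski dimension one. The theorem also shows that neither condition can be relaxed: $\delta N_\delta(E)$ is superpolylogarithmic for every bounded gradient set, and no gradient set has $\sigma$-finite $\Hm^1$ measure.

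The method comes from the theory of universal differentiability sets, that is, sets which contain a point of differentiability of every real-valued Lipschitz function. Preiss \cite{Pre} found null sets with this property, Dor\'e and Maleva \cite{DoM} compact ones of Hausdorff dimension one, and Dymond and Maleva \cite{DyM} compact ones of upper Minkowski dimension one. The set in \cite{DyM} is built from segments arranged in levels, and the segments of level $k$ are divided into classes $0,\dots,M_k$. Each segment is surrounded, at all scales down to the width of the level, by segments of the next class. One class therefore costs only a power of the number of scales. If the widths decrease quickly compared with the growth of $M_k$, this cost is negligible at every scale, including those between two widths. We borrow this arrangement and this way of counting.

Here the segments will be creases in the graph of a function of two variables. On a region where the gradient is constant we add roof-shaped functions of slope about $\eps$, supported on long thin lozenges that accumulate at the boundary. We choose the direction of the lozenges so that a certain potential increases by at least $\eps^2/8$ on every face of every roof. Then we repeat this on each face. After about $\eps^{-2}$ classes the gradient has left a fixed ball, except near the creases. We smooth the creases at a very small width and begin the next level with $\eps/2$.

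Two further points need attention. The gradients must converge at every point, including points that stay near creases for ever. For this we give an explicit strategy, stable under summable errors, in a version of the game of \cite{MZ}. Also, for $d\ge3$ the creases of a roof would have dimension $d-1$. We avoid them by adding $d-1$ copies of the planar function which share their first variable. This requires a bound for the planar set inside each vertical strip, and so no crease is allowed to be vertical.

\bigskip
\noindent{\textbf{\large Structure of the paper}}
\medskip

Section~\ref{sec:2} contains the convergence criterion and the roofs. The planar function is built, and its creases are counted, in Section~\ref{sec:3}. Section~\ref{sec:4}, which is independent of the previous two, proves the lower bounds. These results are combined in Section~\ref{sec:5}.

\section{Convergence}\label{sec:2}
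We record a gradient $(p,q)$ together with some memory of its earlier values. The memory is a sequence of stop operators, as used in the theory of hysteresis \cite{Vis}. Put $c_i=2^{-i-1}$ for $i\ge1$, so that $\sum c_i=1/2$.

\begin{definition}
A \emph{state} is a triple $s=(p,q,e)$, where $p,q\in\R$ and $e=(e_i)_{i\ge1}$ satisfies $|e_i|\le2^{-i}$. We use the supremum norm $\|\cdot\|$ over all coordinates, and write
\begin{gather*}
\xi(s)=(p,q),\qquad a_i(s)=q-e_i,\qquad \sigma(s)=q-\sum_ic_ie_i,\\
W(s)=p+\frac{q^2}2-\frac12\sum_ic_ie_i^2 .
\end{gather*}
A state $s'=(p',q',e')$ arises from $s$ by a \emph{step of size $\eps>0$} if, with $u=q'-q$,
\[
\eps\le|u|\le2\eps,\qquad |p'-p+\sigma(s)u|\le\eps^2/8,
\]
and each $e_i'$ is the point of $[-2^{-i},2^{-i}]$ nearest to $e_i+u$.
\end{definition}

\begin{lemma}\label{lem:gain}
If $s'$ arises from $s$ by a step of size $\eps$, then
\[
W(s')-W(s)\ge\frac{\eps^2}8+\sum_ic_i2^{-i}|a_i(s')-a_i(s)|.
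\]
\end{lemma}
\begin{proof}
Let $\tilde e_i=e_i+u$. Using $p'-p\ge-\sigma(s)u-\eps^2/8$ and $\tilde e_i^2-e_i^2=2e_iu+u^2$, we find
\[
W(s')-W(s)\ge-\frac{\eps^2}8+\frac{u^2}4+\frac12\sum_ic_i\bigl(\tilde e_i^2-(e_i')^2\bigr).
\]
Now $a_i(s')-a_i(s)=\tilde e_i-e_i'$. If this is not zero, then $\tilde e_i$ and $e'_i$ have the same sign and $|\tilde e_i|>|e_i'|=2^{-i}$. In all cases, therefore, $\tilde e_i^2-(e_i')^2\ge2^{1-i}|\tilde e_i-e_i'|$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $(s_n)$ be a bounded sequence of states and let $\gamma_n\ge0$ be summable. Suppose that, for each $n$, either $s_{n+1}$ arises from $s_n$ by a step of some size, or $\|s_{n+1}-s_n\|\le\gamma_n$. Then $\xi(s_n)$ converges.
\end{lemma}
\begin{proof}
The function $W$ is bounded and Lipschitz on bounded sets of states, and it increases at every step. The negative increments of $W(s_n)$ are thus summable, and hence so are the positive ones. It follows that $W(s_n)$ converges. By Lemma~\ref{lem:gain}, for each fixed $i$ the sequence $a_i(s_n)$ has bounded variation, so it converges too.

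The coordinate $q$ of $s_n$ is within $2^{-i}$ of $a_i(s_n)$ for every $i$, and is therefore a Cauchy sequence. Consequently each $e_i=q-a_i$ converges. The formula for $W$ now shows that $p$ converges.
\end{proof}

We next realise steps by functions of $z=(x,y)\in\R^2$.

\begin{definition}
Let $s$ be a state with $|q|<1$, and let $0<\eps\le1$. Put $\sigma=\sigma(s)$, $\tau=\eps/16$ and
\[
\alpha=y-(\sigma+\tau)x,\qquad\beta=y-(\sigma-\tau)x .
\]
An \emph{$(s,\eps)$-lozenge} is a closed dyadic square in the coordinates $(\alpha,\beta)$. The \emph{roof} of the lozenge $T=\{\alpha_0\le\alpha\le\alpha_0+\ell,\ \beta_0\le\beta\le\beta_0+\ell\}$ is the function
\[
\varphi_T=\eps\min\{\alpha-\alpha_0,\ \alpha_0+\ell-\alpha,\ 2(\beta-\beta_0),\ 2(\beta_0+\ell-\beta)\}
\]
on $T$, extended by zero. The \emph{faces} of $T$ are the four open sets on which one of these four expressions is positive and strictly the smallest.

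For a bounded open convex polygon $P$, let $\mathcal T(P)$ be the family of maximal $(s,\eps)$-lozenges $T\subseteq P$ with $\diam T\le\dist(T,\partial P)$.
\end{definition}

\begin{lemma}\label{lem:roof}
In this situation the following hold.
\begin{enumerate}[(a)]
\item The roof $\varphi_T$ is $5\eps$-Lipschitz, $0\le\varphi_T\le5\eps\diam T$, and the area of $T$ is at least $\eps(\diam T)^2/512$.
\item Each face is a convex polygon with at most four sides, whose slopes lie in $[-3,3]$.
\item For each face there is a unique state $s'$ which arises from $s$ by a step of size $\eps$ and satisfies $\xi(s')=\xi(s)+\nabla\varphi_T$ on that face. Moreover $\|s'-s\|\le5\eps$.
\item The members of $\mathcal T(P)$ cover $P$ and have disjoint interiors. If $z\in T\in\mathcal T(P)$, then $\diam T\le\dist(z,\partial P)\le4\diam T$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|\sigma|\le2$. The gradients on the four faces are
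\[
\pm\eps(-\sigma-\tau,1)\qquad\text{and}\qquad\pm2\eps(-\sigma+\tau,1).
\]
Since $2\eps\tau=\eps^2/8$, this gives (c) and the first two assertions of (a). The area of $T$ is $\ell^2/(2\tau)$ and its diameter is at most $4\ell/\tau$, which completes (a).

Each face is defined by four linear inequalities. Its sides lie on level lines of $\alpha$, $\beta$, $\alpha+2\beta$ or $\alpha-2\beta$, whose slopes are $\sigma+\tau$, $\sigma-\tau$, $\sigma-\tau/3$ and $\sigma-3\tau$. This proves (b).

Part (d) is the usual Whitney decomposition. For the upper bound, note that the dyadic parent of $T$ has diameter $2\diam T$ and, by maximality, is at distance less than $2\diam T$ from $\partial P$.
\end{proof}

\section{The Function}\label{sec:3}
Fix $d\ge2$. In this section we work in the plane, and $d$ enters only through the number $\eps_0$ below. The letter $C$ denotes absolute constants, and $B(z,r)$ is an open disc.

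Fix a smooth function $b:\R^2\to[0,1]$, supported in $B(0,1)$, with $b(0)=1$. Set
\[
F_0(x,y)=x-\int_0^xb(t,y)\,dt,\qquad S_0=(\nabla F_0,0),\qquad w_0=1 .
\]
Then $S_0$ is a bounded Lipschitz field of states with $S_0(0)=0$. We have $W(S_0)\ge0$ everywhere and $W(S_0)\ge1$ outside $B(0,1)$. Fix also a smooth radial probability density $\rho$ supported in $B(0,1)$, and put $\rho_w(z)=w^{-2}\rho(z/w)$.

Write $H(s)=\max\{W(s),|q|\}$. Choose $R\ge3$ with $\|S_0\|\le R$. Then choose $L\ge(R+2)\int|\nabla\rho|$, $L\geq 1$, such that $S_0$ is $L$-Lipschitz and such that $W$ and $H$ are $L$-Lipschitz on the states of norm at most $R+2$. Define
\[
\eps_0=\frac1{1000dL},\qquad \eps_k=2^{-k}\eps_0,\qquad M_k=\lceil16\eps_k^{-2}\rceil,\qquad\theta_k=\frac12+24L\eps_k .
\]
A state $s$ is \emph{active at level $k$} if $H(s)<\theta_k$. Note that $\theta_k<1$ and
\begin{equation}\label{eq:theta}
\theta_k-\theta_{k+1}=12L\eps_k .
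\end{equation}

Suppose that we have a width $w_k\in(0,1]$, a smooth function $F_k$ and an $(L/w_k)$-Lipschitz field of states $S_k$, which is active at level $k$ only on a bounded set and satisfies
\begin{equation}\label{eq:ind}
\begin{gathered}
\xi(S_k)=\nabla F_k,\qquad\|S_k\|\le R+22(\eps_0-\eps_k),\\
W(S_k)\ge-22L(\eps_0-\eps_k).
\end{gathered}
\end{equation}
This is the case for $k=0$. We now describe level $k$. While doing so we write $\eps=\eps_k$ and $M=M_k$, and `active' means active at level $k$.

Divide the plane into closed squares, called \emph{cells}, of diameter
\[
m_k=\frac{\eps_kw_k}{4L},
\]
with sides of slope $\pm1$ and with a vertex at the origin. The field $S_k$ varies by at most $\eps$ on any set of diameter $4m_k$. The interiors of the cells are the \emph{faces of class $0$}. Each of them carries the value of $S_k$ at its centre. A face or cell is called active if its state is. Let $A_k$ be the union of the finitely many active cells.

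Let $1\le j\le M$. For every active face $P$ of class $j-1$, with state $s$, form the family $\mathcal T(P)$ of $(s,\eps)$-lozenges. These are the \emph{lozenges of class $j$}. Their faces are the \emph{faces of class $j$}, and they carry the states given by Lemma~\ref{lem:roof}(c). Inactive faces are not subdivided.

The state of a cell has $W>-1$, and each step adds at least $\eps^2/8$ to $W$. Hence no face of class $M$ is active. An active face has a state of norm less than $2$, so all faces of positive class have states of norm at most $3$.

Let $\widehat Y^k$ be the union of the boundaries of the active cells and of all faces of positive class. This is a countable union of non-vertical segments. It is compact, because it is obtained from $A_k$ by removing the inactive faces, which are open.

Now choose the next width
\[
w=w_{k+1}\in(0,m_k].
\]
Everything in this section holds for any such choice. We shall impose further smallness conditions in Section~\ref{sec:5}, using that $\widehat Y^k$ does not depend on $w_{k+1}$.

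A lozenge is \emph{retained} if its diameter is at least $4w$. There are finitely many retained lozenges. If a lozenge $T'$ lies in a lozenge $T$ of smaller class, then
\begin{equation}\label{eq:half}
\diam T'\le\dist(T',\partial T)\le\tfrac12\diam T .
\end{equation}
In particular, $T$ is retained whenever $T'$ is. Let $\varphi_j$ be the sum of the roofs of the retained lozenges of class $j$. It is $5\eps$-Lipschitz. Put $\Phi_k=\varphi_1+\dots+\varphi_M$.

Let $Z_0$ be the union of the boundaries of all cells. Let $Z_j$ be the union of $Z_{j-1}$ and the boundaries of the faces of the retained lozenges of class $j$. Set
\[
Y_j=Z_j\cap A_k,\qquad Z^k=Z_M,\qquad Y^k=Y_M\subseteq\widehat Y^k .
\]
For $z\notin Z_0$, let $s_0(z)$ be the state of the cell containing $z$. For $j\geq 1$ and $z\notin Z_j$, let $s_j(z)$ be the state of the face of class $j$ containing $z$ if $z$ lies in a retained lozenge of class $j$, and let $s_j(z)=s_{j-1}(z)$ otherwise. Thus
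\begin{equation}\label{eq:xi}
\xi(s_j)=\xi(s_0)+\nabla\varphi_1+\dots+\nabla\varphi_j\qquad\text{outside }Z_j .
\end{equation}
On a disc that misses $Z_j$, the state $s_j$ is constant and $\varphi_1,\dots,\varphi_j$ are affine.

\begin{lemma}\label{lem:level}
\begin{enumerate}[(a)]
\item Retained lozenges of class greater than $j$ are at distance at least $4w$ from $Z_j$, and $\sum_{i>j}\varphi_i(z)\le10\eps\dist(z,Z_j)$ for all $z$.
\item If $B$ is a disc of radius $w$, then $s_M$ varies by at most $10\eps$ on $B\setminus Z^k$.
\item If $z\notin Z^k$ and $s_M(z)$ is active, then $\dist(z,Y^k)<16w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A lozenge $T$ of class greater than $j$ belongs to $\mathcal T(P)$ for a face $P$ that misses $Z_j$. Hence $\dist(T,Z_j)\ge\diam T$. The lozenges whose interiors contain $z$ are nested, so the second assertion follows from Lemma~\ref{lem:roof}(a) and \eqref{eq:half}.

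(b) If $B$ meets $Z_0$, then by (a) it meets no retained lozenge. In that case $s_M=s_0$ on $B\setminus Z^k$, and $s_0$ varies there by at most $\eps$. Otherwise let $j$ be the largest index with $B\cap Z_j=\varnothing$. Then $s_j$ is constant on $B$, and we are done if $j=M$. If $j<M$, then $B$ meets no retained lozenge of class greater than $j+1$. So $s_M=s_{j+1}$ on $B\setminus Z^k$, and this is within $5\eps$ of $s_j$.

(c) Among the faces of class $0$ and the faces of retained lozenges, let $P$ be the one of largest class that contains $z$. Its state is $s_M(z)$, so it is active, its class is less than $M$, and $\partial P\subseteq Y^k$. A member of $\mathcal T(P)$ containing $z$ cannot be retained. Lemma~\ref{lem:roof}(d) gives $\dist(z,\partial P)<16w$.
\end{proof}

We finish the level by smoothing. With $e(s_M)$ denoting the third component of $s_M$, define
\[
F_{k+1}=(F_k+\Phi_k)*\rho_w,\qquad S_{k+1}=\bigl(\nabla F_{k+1},\,e(s_M)*\rho_w\bigr).
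\]
By \eqref{eq:xi}, the field $(\nabla(F_k+\Phi_k),e(s_M))$ is within $\eps$ of $s_M$ outside $Z^k$. So $S_{k+1}$ is an $(L/w)$-Lipschitz field of states, and Lemma~\ref{lem:level}(b) gives
\begin{equation}\label{eq:next}
\|S_{k+1}(z)-s_M(z')\|\le11\eps_k\qquad\text{whenever }z'\in B(z,w)\setminus Z^k .
\end{equation}
Since steps increase $W$, we obtain \eqref{eq:ind} for $k+1$.

If $S_{k+1}(z)$ is active at level $k+1$, then by \eqref{eq:theta} and \eqref{eq:next} the state $s_M(z')$ is active at level $k$. Lemma~\ref{lem:level}(c) shows that $\dist(z,Y^k)<17w$. Thus $S_{k+1}$ is active only on a bounded set, the induction continues, and
\begin{equation}\label{eq:near}
A_{k+1}\subseteq\{z:\dist(z,Y^k)\le18w_{k+1}\}.
\end{equation}
From now on we write $s^k_j$ and $Y^k_j$ to show the level. Put
\[
X=\bigcap_{k=0}^\infty A_k,\qquad U(p,q)=p+\frac{q^2}2 .
\]
The set $X$ is compact and lies in $B(0,2)$.

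\begin{lemma}\label{lem:diff}
The functions $F_k$ converge uniformly to a Lipschitz function $F$ which is differentiable at every point. Moreover:
\begin{enumerate}[(a)]
\item $U(\nabla F)\ge-22L\eps_0$ everywhere;
\item $\max\{U(\nabla F),|\partial_yF|\}\ge1/2$ outside $X$;
\item $|\partial_xF(0)|$ and $|\partial_yF(0)|$ are at most $24\eps_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:level}(a) gives $0\le\Phi_k\le10\eps_kw_k$. The gradient of $F_k+\Phi_k$ varies by at most $C\eps_k$ on discs of radius $w_{k+1}$, and $\rho$ is even. Hence $|F_{k+1}-F_k-\Phi_k|\le C\eps_kw_{k+1}$. It follows that $F_k$ converges uniformly to a function $F$ with
\begin{equation}\label{eq:tail}
|F-F_k-\Phi_k|\le C\eps_kw_{k+1}.
\end{equation}
By \eqref{eq:ind}, $F$ is Lipschitz.

Fix $z\in\R^2$ and choose points $z_k\in B(z,w_{k+1})\setminus Z^k$. Consider the bounded sequence
\begin{equation}\label{eq:path}
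s^0_0(z_0),\dots,s^0_{M_0}(z_0),\ s^1_0(z_1),\dots,s^1_{M_1}(z_1),\ s^2_0(z_2),\dots
\end{equation}
Within a level, consecutive terms are equal or related by a step. We have $\|s^k_0(z_k)-S_k(z)\|\le\eps_k$, so \eqref{eq:next} yields
\begin{equation}\label{eq:jump}
\|s^{k+1}_0(z_{k+1})-s^k_{M_k}(z_k)\|\le12\eps_k .
\end{equation}
By Lemma~\ref{lem:conv}, the values of $\xi$ along \eqref{eq:path} converge. Their limit is $\zeta=\lim_k\nabla F_k(z)$.

We show that $\nabla F(z)=\zeta$. Let $k\ge1$, $w_{k+1}\le r<w_k$ and $B=B(z,r)$. Note that $z_k\in B$. Applying \eqref{eq:next} at level $k-1$ to $z$ and to another point of $B$, with a common $z'$, we see that $\nabla F_k$ varies by at most $C\eps_k$ on $B$.

At level $k$, let $j$ be the least index for which $B$ meets $Z_j$, and let $j=M_k+1$ if there is none. The functions $\varphi_i$ with $i<j$ are affine on $B$. The function $\varphi_j$, if present, is $5\eps_k$-Lipschitz. The sum of the remaining ones is at most $20\eps_kr$ on $B$, by Lemma~\ref{lem:level}(a). Together with \eqref{eq:xi} and \eqref{eq:tail}, this gives
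\[
|F(z')-F(z)-\zeta_r\cdot(z'-z)|\le C\eps_kr\qquad(z'\in B),
\]
where $\zeta_r=\xi\bigl(s^k_{\max\{j-1,0\}}(z_k)\bigr)$. As $r\to0$ we have $k\to\infty$ and $\zeta_r\to\zeta$. Hence $F$ is differentiable at $z$ with gradient $\zeta$.

Part (a) follows from \eqref{eq:ind}, because $U(\xi(s))\ge W(s)$.

For (b), let $z\notin A_k$ and choose $z_k\notin A_k$. The terms of \eqref{eq:path} at level $k$ are then equal and inactive. By \eqref{eq:theta}, \eqref{eq:jump} and induction, the same holds at every later level. So $H\ge1/2$ on all later terms, and (b) follows in the limit.

Finally, the origin belongs to $Z_0$ at every level, so no retained lozenge of level $k$ meets $B(0,w_{k+1})$. Thus $\|S_{k+1}(0)-S_k(0)\|\le12\eps_k$ by \eqref{eq:next}, and (c) follows.
\end{proof}

It remains to count. For a bounded set $Y\subseteq\R^2$ and $0<\delta\le1$, let
\[
n_\delta(Y)=\sup_{t\in\R}N_\delta\bigl(Y\cap([t,t+\delta]\times\R)\bigr),\qquad n^*_\delta(Y)=\sup_{\delta\le r\le1}n_r(Y),
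\]
and put $\Lg(\delta)=1+\log_2(1/\delta)$. We use three elementary facts.
\begin{enumerate}[(N1)]
\item A segment with slope in $[-3,3]$ has $n_\delta\le C$.
\item The closed $20\delta$-neighbourhood of $Y$ has $n_\delta\le Cn_\delta(Y)$.
\item The part of this neighbourhood inside a vertical strip of width $20\delta$ has area at most $C\delta^2n_\delta(Y)$.
\end{enumerate}

\begin{lemma}\label{lem:count}
There are numbers $D_k$ and $P_k$, depending on $k$ and $\eps_0$ but not on any of the widths, such that
\[
n_\delta(X)\le D_k\Lg(\delta)^{P_k}\qquad\text{whenever }w_{k+1}\le\delta\le1 .
\]
\end{lemma}
\begin{proof}
We first pass from one class to the next. Fix $k$, $1\le j\le M_k$, any $\delta\in(0,1]$, and a vertical strip of width $\delta$. By Lemma~\ref{lem:roof}(d), the retained lozenges of class $j$ with diameter less than $\delta$ lie within $4\delta$ of $Y^k_{j-1}$. By (N2) they contribute at most $Cn_\delta(Y^k_{j-1})$ to $n_\delta(Y^k_j)$.

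Every other retained lozenge of class $j$ has diameter in $[r,2r)$ for one of at most $\Lg(\delta)$ numbers $r=2^i\delta\le1$. For a given $r$, those that meet our strip lie in a strip of width $5r$ and within $8r$ of $Y^k_{j-1}$. They have disjoint interiors and areas at least $\eps_kr^2/512$. By (N3) there are at most $C\eps_k^{-1}n_r(Y^k_{j-1})$ of them. Each adds at most sixteen segments, to which (N1) applies. Therefore $n_\delta(Y^k_j)\le C\eps_k^{-1}\Lg(\delta)n^*_\delta(Y^k_{j-1})$. The right-hand side is non-increasing in $\delta$, so
\begin{equation}\label{eq:class}
n^*_\delta(Y^k_j)\le C\eps_k^{-1}\Lg(\delta)\,n^*_\delta(Y^k_{j-1}).
\end{equation}

We next pass from one level to the next. Let $w=w_{k+1}$. For $w\le r\le1$, (N2) and \eqref{eq:near} give $n_r(Y^{k+1}_0)\le Cn_r(Y^k)$. For $r<w$, (N3) and \eqref{eq:near} show that a strip of width $r$ meets at most $C(w/m_{k+1})^2n_w(Y^k)$ active cells of level $k+1$. Since $w/m_{k+1}=4L/\eps_{k+1}$, (N1) now gives
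\begin{equation}\label{eq:levelcount}
n^*_\delta(Y^{k+1}_0)\le C\eps_{k+1}^{-2}\,n^*_\delta(Y^k).
\end{equation}

At level $0$ there are at most $C\eps_0^{-2}$ active cells, so $n^*_\delta(Y^0_0)\le C\eps_0^{-2}$. By \eqref{eq:class} and \eqref{eq:levelcount},
\[
n^*_\delta(Y^k)\le\prod_{i=0}^k(C/\eps_i)^{M_i+2}\cdot\Lg(\delta)^{M_0+\dots+M_k}.
\]
If $\delta\ge w_{k+1}$, then $n_\delta(X)\le Cn_\delta(Y^k)$ by (N2) and \eqref{eq:near}.
\end{proof}

\section{Lower Bounds}\label{sec:4}
In this section $d\ge2$ and $f$ is any differentiable function on an open set $\Omega\subseteq\R^d$. All gradient sets are those of $f$. We write $x=(x_1,x')$ and $\nabla=(\partial_1,\nabla')$, and constants may depend on $d$.

The map $\nabla f$ is of Baire class one. Hence its restriction to a non-empty relatively closed subset of an open set has a point of continuity, and its graph is a $G_\delta$ set, so a Baire space (see \cite[Sections 3, 8 and 24]{Kec}). Gradient sets are the projections of the non-empty basic open subsets of this graph. Thus:
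\begin{enumerate}
\item[(B)] If a gradient set $V$ is covered by countably many closed sets, then one of them contains a gradient set $V'\subseteq V$.
\end{enumerate}
Category arguments are standard in this subject. The first two lemmas lead to a quantitative relative of the results on length and projections in \cite{Buc93,HMZW}.

\begin{lemma}\label{lem:omit}
For every gradient set $V$ there are an open ball $B\subseteq\Omega$, a vector $p$ and $c>0$ such that $g(x)=(f(x)-p\cdot x)/c$ satisfies
\[
\inf_B|\nabla g|=1\qquad\text{and}\qquad\{x\in B:|\nabla g(x)|\le2\}\subseteq V .
\]
\end{lemma}
\begin{proof}
Let $V=\{x\in O:\nabla f(x)\in G\}$. Take $p_0\in\nabla f(V)$ and $a>0$ with $B(p_0,3a)\subseteq G$. Let $K$ be the closure in $O$ of $\{x\in O:|\nabla f(x)-p_0|<a\}$, and let $\bar x$ be a point of continuity of $\nabla f|_K$. Choose a ball $B\subseteq O$ about $\bar x$ with $|\nabla f-\nabla f(\bar x)|<a/8$ on $K\cap B$. Choose $p$ with $|p-p_0|=a/4$ and $|p-\nabla f(\bar x)|\ge a/4$.

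Then $|\nabla f-p|\ge a/8$ on $B\cap K$, and $|\nabla f-p|\ge3a/4$ on $B\setminus K$. Also $B$ contains a point where $|\nabla f-p_0|<a$. So $c=\inf_B|\nabla f-p|$ lies in $[a/8,5a/4]$, and the closed ball with centre $p$ and radius $2c$ lies in $G$.
\end{proof}

\begin{lemma}\label{lem:ridge}
Let $0<\eta\le1/200$ and $Q=[t_0-r,t_0+r]\times\overline B(x_0',r/3)$. Let $g$ be differentiable near $Q$, with $|\nabla g|\ge1$ on $Q$. Suppose that $|g-\psi|\le\eta r$ on $Q$, where $\psi$ is affine with gradient $(\xi_1,\xi')$, $\xi_1\ge1/2$ and $|\xi'|\le1/4$. Put $J=(t_0-r+4\eta r,\,t_0+r)$.

Then there is a measurable $\pi:J\to[0,\infty)$ with $\int_J\pi\le\xi_1|J|+2\eta r$ such that, for almost every $t\in J$, some interior point $x$ of $Q$ satisfies
\[
x_1=t,\qquad\partial_1g(x)=\pi(t),\qquad|\nabla'g(x)-\xi'|\le18\eta .
\]
\end{lemma}
\begin{proof}
We may assume that $r=1$, $t_0=0$, $x_0'=0$ and $\psi(0)=0$. Define
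\[
v(t)=\max_{|x'|\le1/3}\bigl(g(t,x')-\xi'\cdot x'-27\eta|x'|^2\bigr).
\]
This function is continuous and $|v(t)-\xi_1t|\le\eta$. For $|x'|=1/3$ the expression in brackets is at most $\xi_1t-2\eta$. So the maximum is attained at a point $x=(t,x')$ with $|x'|<1/3$, and there $|\nabla'g-\xi'|\le18\eta$. In particular $|\nabla'g(x)|<1$, whence $\partial_1g(x)\ne0$.

For $|t|<1$ we have
\[
v(t')\ge v(t)+\partial_1g(x)(t'-t)+o(|t'-t|)\qquad\text{as }t'\to t .
\]
Therefore $v$ has no local maximum in $(-1,1)$, and $v'(t)=\partial_1g(x)$ whenever $v'(t)$ exists.

If $t\in J$, then $v(t)>v(-1)$. If in addition $v(t)>v(t')$ for some $t'\in J$ with $t'>t$, then $v$ would have a local maximum in $(-1,t')$. Hence $v$ is non-decreasing on $J$. Take $\pi=v'$ almost everywhere. The integral of $\pi$ is at most the increment of $v$ over $J$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $V$ be a gradient set and $\kappa\ge1$. There are a gradient set $V'\subseteq V$ and $r_0>0$ with the following property. If $0<r\le r_0$ and $\dist(y,V')\le\kappa r$, then the orthogonal projection of $V\cap B(y,2r)$ to some line has outer measure at least $r/2$.
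\end{lemma}
\begin{proof}
Take $B$ and $g$ from Lemma~\ref{lem:omit}, and let $\eta=1/200$. Let $K_n$ be the set of $x$ such that $B(x,1/n)\subseteq B$ and, for some $\xi$ with $1\le|\xi|\le1.1$,
\[
|g(z)-g(x)-\xi\cdot(z-x)|\le\frac{\eta|z-x|}{\kappa+3}\qquad\text{for all }z\in B(x,1/n).
\]
These sets are closed and cover the gradient set $\{x\in B:|\nabla g(x)|<1.1\}\subseteq V$. By (B), some $K_n$ contains a gradient set $V'\subseteq V$. Put $r_0=1/(n(\kappa+3))$.

Given $r$ and $y$, choose $x\in V'$ with $|x-y|<(\kappa+1)r$. On $B(y,2r)$ the function $g$ is within $\eta r$ of an affine function whose gradient, after a rotation, is $(\xi_1,0)$ with $1\le\xi_1\le1.1$. Apply Lemma~\ref{lem:ridge} to the cylinder centred at $y$. The mean of $\pi$ over $J$ is at most $1.11$. So $\pi\le3/2$ on a set of measure at least $0.26|J|\ge r/2$. The corresponding points satisfy $|\nabla g|\le2$, and hence lie in $V$.
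\end{proof}

\begin{lemma}\label{lem:log}
For every bounded gradient set $V$, the function $\delta N_\delta(V)$ is superpolylogarithmic.
\end{lemma}
\begin{proof}
Let $V^\delta$ be the open $\delta$-neighbourhood of $V$, and put $\mu_V(\delta)=\delta^{1-d}|V^\delta|$. This is comparable to $\delta N_\delta(V)$. We prove by induction on $M\geq 0$ that
\begin{equation}\label{eq:logM}
\liminf_{\delta\to0}\frac{\mu_V(\delta)}{(\log(1/\delta))^M}>0\qquad\text{for all bounded gradient sets }V .
\end{equation}
Let $V'$ and $r_0$ be given by Lemma~\ref{lem:spread} with $\kappa=40\sqrt d$. A set with a projection of outer measure at least $r/2$ contains at least $r/(8\delta)$ points that are $2\delta$-separated. Its $\delta$-neighbourhood therefore has volume at least $cr\delta^{d-1}$. This gives \eqref{eq:logM} for $M=0$.

Write $\Delta(z)=\dist(z,V')$. Take a Whitney decomposition of $\{\Delta>0\}$ into cubes $Q$ with disjoint interiors, such that $\diam Q\le\Delta\le5\diam Q$ on $Q$ \cite[Chapter VI]{Ste}. Suppose that $Q$ has side $\ell\in[4\delta,8r_0]$. Lemma~\ref{lem:spread}, applied at the centre of $Q$ with $r=\ell/8$, gives
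\[
\delta^{1-d}|V^\delta\cap Q|\ge c\ell\ge c'\int_Q\Delta^{1-d}.
\]
These cubes cover $\{20\sqrt d\,\delta\le\Delta\le r_0\}$. The set $\{\Delta<20\sqrt d\,\delta\}$ has volume at most $C|V^\delta|$, because $V'\subseteq V$. Summing a geometric series under the integral, we obtain
\[
\sum_{\delta\le2^{-i}\le r_0}\mu_{V'}(2^{-i})\le2\int_{\{\Delta\le r_0\}}\max\{\Delta,\delta\}^{1-d}\le C\mu_V(\delta).
\]
Thus \eqref{eq:logM} for $V'$ and $M$ implies \eqref{eq:logM} for $V$ and $M+1$.
\end{proof}

\begin{lemma}\label{lem:sigma}
No gradient set $V$ has $\sigma$-finite $\Hm^1$ measure.
\end{lemma}
\begin{proof}
Take $B$ and $g$ from Lemma~\ref{lem:omit}. After a rotation there is $x^0\in B$ with $\nabla g(x^0)=(\xi_1,0)$ and $1\le\xi_1\le1.1$. Let $\eta_n=2^{-n}/200$ for $n\ge0$, so that $\sum\eta_n=1/100$.

Say that $Q(x,r)=[x_1-r,x_1+r]\times\overline B(x',r)$ is a \emph{cylinder of order $n$} if it lies in $B$, if
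\[
r\le2^{-n},\qquad\partial_1g(x)\ge\tfrac12,\qquad|\nabla'g(x)|\le18\sum_{i<n}\eta_i,
\]
and if $|g(z)-g(x)-\nabla g(x)\cdot(z-x)|\le\eta_nr$ for all $z\in Q(x,r)$. Its \emph{base} is $[x_1-r,x_1+r]$ and its \emph{slope} is $\partial_1g(x)$.

A cylinder $Q$ of order $n$ contains two disjoint closed cylinders $Q^0,Q^1$ with the same base and with radius $r/3$. Apply Lemma~\ref{lem:ridge} to $Q^\iota$, where $\iota\in\{0,1\}$. At the resulting points we have $\partial_1g\ge0$, $|\nabla'g|\le0.18$ and $|\nabla g|\ge1$, so $\partial_1g\ge1/2$. All sufficiently small cylinders centred at such a point therefore have order $n+1$ and lie in $Q^\iota$.

By the theorems of Lebesgue and Vitali, we can select countably many of these cylinders so that their bases are disjoint subsets of $J$ covering almost all of $J$, and so that each slope is at most $\eta_n$ plus the mean of $\pi$ over the corresponding base. Call them the \emph{$\iota$-children} of $Q$. Their bases occupy the proportion $1-2\eta_n$ of the base of $Q$, and
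\begin{equation}\label{eq:mean}
\sum_{\iota\text{-children }Q'}\operatorname{slope}(Q')\,|\operatorname{base}(Q')|\le(\operatorname{slope}(Q)+2\eta_n)\,|\operatorname{base}(Q)| .
\end{equation}

Start from a cylinder of order $0$ centred at $x^0$, with base $I$. Given $\omega\in\{0,1\}^{\mathbb N}$, take its $\omega_1$-children, then their $\omega_2$-children, and so on. Let $\pi_n(t,\omega)$ be the slope of the cylinder of the $n$th generation whose base contains $t$, or $0$ if there is none. Let $I_\omega$ be the set of $t$ covered in every generation. Then $|I_\omega|\ge0.98|I|$, and $\int_I\pi_n(t,\omega)\,dt\le1.12|I|$ by \eqref{eq:mean}. By Fatou's lemma, the Borel set
\[
\Sigma=\{(t,\omega):t\in I_\omega,\ \liminf_n\pi_n(t,\omega)\le3/2\}
\]
has a section of measure at least $|I|/5$ for every $\omega$.

For $(t,\omega)\in\Sigma$ the nested cylinders over $t$ shrink to a point $x(t,\omega)$ with first coordinate $t$. On the $n$th cylinder, of radius $r_n$, the function $g$ is within $o(r_n)$ both of its tangent at the centre and of its tangent at $x(t,\omega)$. So the gradients at the centres converge to $\nabla g(x(t,\omega))$. Hence $|\nabla g(x(t,\omega))|\le1.5+0.18<2$, and $x(t,\omega)\in V$. For a fixed $t$, different $\omega$ give different points, because $Q^0\cap Q^1=\varnothing$.

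By Fubini's theorem, with the coin-tossing measure on $\{0,1\}^{\mathbb N}$, the set $V\cap\{x_1=t\}$ is uncountable for all $t$ in a set of positive measure. On the other hand, a set of finite $\Hm^1$ measure meets almost every hyperplane $\{x_1=t\}$ in a finite set \cite[Theorem 7.7]{Mat}. Thus $V$ is not a countable union of such sets.
\end{proof}

\section{Main Result}\label{sec:5}
We now return to the construction of Section~\ref{sec:3}, choose its widths and pass to $\R^d$.

\begin{theorem}\label{thm:main}
Let $d\ge2$.
\begin{enumerate}[(i)]
\item Let $\Lambda$ be superpolylogarithmic and let $h$ be a gauge with $\liminf_{r\to0}h(r)/r=0$. There is a Lipschitz function $f:\R^d\to\R$, differentiable at every point, such that $E=\{x:|\nabla f(x)|<1\}$ is non-empty and bounded,
\[
\Hm^h(\overline E)=0,\qquad\text{and}\qquad N_\delta(E)\le\Lambda(\delta)/\delta\ \text{ for all small }\delta .
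\]
In particular, $E$ can have upper and lower Minkowski dimension one.
\item No gradient set in $\R^d$ has $\sigma$-finite $\Hm^1$ measure. If a gradient set is covered by countably many bounded sets $E_n$, then $\delta N_\delta(E_n)$ is superpolylogarithmic for some $n$. Hence the conditions on $h$ and $\Lambda$ in (i) are necessary.
\end{enumerate}
\end{theorem}
\begin{proof}
(ii) The first assertion is Lemma~\ref{lem:sigma}. For the second, (B) shows that some $\overline{E_n}$ contains a gradient set. Since $N_\delta(\overline{E_n})=N_\delta(E_n)$, Lemma~\ref{lem:log} applies.

(i) For $Y\subseteq\R^2$ put
\[
Y^{[d]}=\{x\in\R^d:(x_1,x_j)\in Y\text{ for }j=2,\dots,d\}.
\]
At level $k$ of the construction we choose $w_{k+1}\le m_k$ so small that two further conditions hold. The first is
\begin{equation}\label{eq:width}
(k+1)\bigl(D_{k+1}\Lg(\delta)^{P_{k+1}}\bigr)^{d-1}\le\Lambda(\delta)\qquad\text{for all }\delta<w_{k+1}.
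\end{equation}
This can be arranged because $\Lambda$ is superpolylogarithmic and the numbers in Lemma~\ref{lem:count} do not depend on the widths.

For the second, recall that $\widehat Y^k$ is compact and is a countable union of non-vertical segments. So $(\widehat Y^k)^{[d]}$ is compact and is a countable union of segments and points. By the assumption on $h$, it has a cover by open balls $B_i$ of diameter less than $2^{-k}$ with $\sum h(\diam B_i)<2^{-k}$. As $w\searrow0$, the compact sets
\[
\{z:\dist(z,\widehat Y^k)\le18w\}^{[d]}
\]
decrease to $(\widehat Y^k)^{[d]}$. We require that the set corresponding to $w=w_{k+1}$ lie in $\bigcup B_i$. By \eqref{eq:near}, these balls then cover $X^{[d]}$. This holds for every $k$, so $\Hm^h(X^{[d]})=0$.

The first coordinate of $X^{[d]}$ ranges over $[-2,2]$. Over an interval of length $\delta$, each of the other coordinates is confined to $n_\delta(X)$ intervals of length $2\delta$. For $k\ge1$ and $w_{k+1}\le\delta<w_k$, Lemma~\ref{lem:count} and \eqref{eq:width} therefore give
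\[
N_\delta(X^{[d]})\le C_d\,\delta^{-1}n_\delta(X)^{d-1}\le\frac{C_d}k\cdot\frac{\Lambda(\delta)}\delta .
\]
This is at most $\Lambda(\delta)/\delta$ when $\delta$ is small.

Let $F$ be the function of Lemma~\ref{lem:diff} and define
\[
f(x)=8\sum_{j=2}^dF(x_1,x_j).
\]
This function is Lipschitz and everywhere differentiable. By Lemma~\ref{lem:diff}(c), $|\nabla f(0)|\le384(d-1)\eps_0<1$, so $0\in E$.

Since $X^{[d]}$ is compact, it remains to show that $E\subseteq X^{[d]}$. Let $x\in E$ and write $(p_j,q_j)=\nabla F(x_1,x_j)$. Then
\[
\nabla f(x)=8\Bigl(\sum_jp_j,\ q_2,\dots,q_d\Bigr).
\]
Hence $|q_j|<1/8$ for each $j$, and
\[
\sum_{j=2}^dU(p_j,q_j)=\sum_jp_j+\frac12\sum_jq_j^2<\frac18+\frac1{128}<\frac14 .
\]
Every term on the left is at least $-22L\eps_0$, by Lemma~\ref{lem:diff}(a). So every term is less than $1/4+22dL\eps_0<1/2$. Lemma~\ref{lem:diff}(b) now shows that $(x_1,x_j)\in X$ for all $j$, as required.

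Finally, the choice $\Lambda(\delta)=\exp\sqrt{\log(1/\delta)}$ gives upper Minkowski dimension at most one, and Lemma~\ref{lem:log} gives lower Minkowski dimension at least one.
\end{proof}

\end{document}
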